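\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\go}{\gamma^{(1)}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large {\bf Symmetries that move a Killing horizon}}

\vspace{15pt}
Claude. Autonomous unpublished manuscript

\vspace{20pt}
\underline{ABSTRACT}
\end{center}
Akhmedov and Godazgar obtained the asymptotic symmetry generators of a Killing horizon subject to overdetermined constraints on the component transverse to the horizon. We determine when these constraints can be met for horizons with compact sections in Einstein-Maxwell theory, in any dimension greater than three, with any cosmological constant and with no further symmetry assumed. There are exactly two possibilities. In the first, the horizon has a totally geodesic section on which the mixed components of the Maxwell field vanish, and there is one transverse generator. In the second, the horizon is subextremal and non-rotating and the cosmological constant is positive; in four dimensions it has the horizon data of de Sitter space. A vacuum metric whose subextremal horizon has a transverse generator is, to all orders, a near-horizon geometry or a warped product with de Sitter fibre. The main step extends the Dunajski-Lucietti rigidity argument to degenerate Killing vectors with fixed points.

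\thispagestyle{empty}
\pagebreak

\section{Introduction}

The suggestion that black holes carry soft hair \cite{HPS} has made it important to know which diffeomorphisms preserve the geometry near a horizon. For vector fields tangent to the horizon the answer is known under various boundary conditions, and it includes supertranslations (see e.g.\ Refs.\ \cite{Koga1, DGGP, CFP, AKKL}). Less is known about generators with a transverse component, which move the horizon.

Akhmedov and Godazgar \cite{AG} allowed for such a component. They required the leading terms of a four-dimensional metric in Gaussian null coordinates to be preserved, and found the general form of the generators. The transverse component has to satisfy an overdetermined system of equations, which they solved for generic spherically symmetric horizons. In general, their result leaves open whether transverse generators exist and how many there are.

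Related equations have since been studied for exact symmetries. In vacuum, one branch of a bifurcate horizon is also a degenerate horizon of a second Killing vector precisely when a linear ``master equation'' on the bifurcation surface has a solution \cite{LRS, MPS1, MPS3}. If the solution has no zeros, this is the equation of an extremal horizon. Dunajski and Lucietti \cite{DL} showed that the latter forces a rotating compact horizon to have a further Killing vector. Their theorem has been sharpened \cite{CDKL, KL}, extended to a Maxwell field \cite{CKL} and, most recently, to all matter obeying the null energy condition \cite{Colling, KS}. These works assume that the degenerate Killing vector has no fixed points, i.e.\ that the solution has no zeros. Similarly, Mars, Paetz and Senovilla \cite{MPS2} showed that two independent solutions make the rotation one-form exact and the section a local warped product, away from the fixed points. For our problem zeros cannot be excluded, since they occur already in de Sitter space.

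In this paper, we determine which horizons have transverse generators. We consider a smooth Killing horizon $\cH = \mathbb{R}\times S$ with constant surface gravity $\kappa \geq 0$, where $S$ is compact, connected, without boundary and of dimension $n \geq 2$. In Gaussian null coordinates based on a section $\{v=r=0\}$, the horizon is $\{r=0\}$, the Killing vector is $k=\partial_v$ and \cite{MI, KLrev}
\begin{equation} \label{metric}
 ds^2 = \Phi\, dv^2 + 2\, dv\, dr + 2\, b_I\, dv\, dx^I + \gamma_{IJ}\, dx^I dx^J,
\end{equation}
where
\begin{equation} \label{taylor}
 \Phi = -2\kappa r + F r^2 + F^{(1)} r^3 + \ldots, \quad
 b = h\, r + h^{(1)} r^2 + \ldots, \quad
 \gamma = \omega + \go r + \ldots\,.
\end{equation}
The coefficients are tensors on $S$. The section is totally geodesic if and only if $\go=0$, and we call the horizon rotating if the one-form $h$ is not exact. On $\cH$, the transverse component of a generator has the form $\xi^r=\zeta(x)\,e^{\kappa v}$. We write $N$ for the dimension of the space of functions $\zeta$ that occur.

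Our first, preparatory, statement uses no field equations.

\medskip\noindent
{\bf (A)} \emph{The generators tangent to $\cH$ restrict to the Lie algebra $C^\infty(S)\rtimes(\mathbb{R}\oplus\mathfrak{k})$, where $\mathfrak{k}$ is the algebra of Killing vectors of $\omega$ specified in section \ref{sec:gen}. We have $N\leq 1$ if $\kappa=0$ and $N \leq n+1$ if $\kappa>0$. If on some section $\tr\go$ is non-negative and not identically zero, then $N=0$.}
\medskip

The last condition says that ingoing light rays converge, and it holds for all Kerr-Newman black holes. The tangential algebra is of the type found for non-expanding horizons in Ref.\ \cite{AKKL}, and the bounds on $N$ have counterparts for exact Killing vectors \cite{MPS1, KS}.

For the main result we impose the Einstein-Maxwell equations with cosmological constant $\Lambda$. We also require the generators to preserve the gauge potential, up to a gauge transformation, and the electric flux on $\cH$. In vacuum this adds nothing to the conditions of Ref.\ \cite{AG}. Let $E=\cF_{rv}$, $B_{IJ}=\cF_{IJ}$ and $w_I=\cF_{rI}$ be the components of the Maxwell field at $r=0$. Let $\cR_{\mu\nu}$ and $R_{IJ}$ be the Ricci tensors of the spacetime and of $\omega$, and $\nabla$ the connection of $\omega$.

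\medskip\noindent
{\bf (B)} \emph{In Einstein-Maxwell theory, $N>0$ if and only if one of the following holds.}
\begin{itemize}
\item[(i)] \emph{The horizon, extremal or not, has a section with $\go_{IJ}=0$ and $w_I=0$. In this case $N=1$ and $\zeta$ has no zeros.}
\item[(ii)] \emph{We have $\kappa>0$, $\Lambda>0$ and $E=0$, there is a section with $h=0$, and there is a function $\zeta\not\equiv 0$, which has zeros, such that
\begin{equation} \label{caseii}
 2\nabla_I\nabla_J\zeta = (R_{IJ}-\cR_{IJ})\,\zeta, \qquad \nabla^J(\zeta^2 B_{JI})=0.
\end{equation}
In this case $N$ is the number of independent solutions of \eqref{caseii}. On an open dense set, $\omega$ is locally a warped product $\omega_0+\sigma^2 d\Omega^2_{N-1}$.}
\end{itemize}

In particular, a horizon that rotates, or carries electric flux, or has $\Lambda\leq 0$ admits at most one transverse generator. In vacuum the whole Taylor series of the metric can be identified.

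\medskip\noindent
{\bf (C)} \emph{Suppose that $\cF=0$, $\kappa>0$ and $N>0$. To all orders in $r$, the metric is a near-horizon geometry in case (i), and locally, on an open dense set, the warped product $\omega_0+\sigma^2 ds^2(dS_{N+1})$ in case (ii). Every generator is the sum of a tangential one and a vector field that is Killing to all orders in $r$.}
\medskip

The proof of (B) uses a divergence identity modelled on those of Refs.\ \cite{DL, KL, CKL, Colling}. We write it in a form that is bilinear in two functions and never divides by either. It then applies to every zero mode of the relevant elliptic operator, whether or not it is the principal one, and a dimension count shows that a solution with zeros rules out rotation. This holds even when the solution is unique. Once the horizon is known to be non-rotating, the warped product follows as in Refs.\ \cite{HPW1, MPS2}. The extremal case needs a second identity, which shows that a transverse generator exists only if the first transverse deformation of the horizon, in the sense of Li and Lucietti \cite{LL1, LL2}, is trivial.

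Section \ref{sec:gen} derives the constraints in any dimension and proves (A). Section \ref{sec:field} introduces the field equations and the divergence identity, which are used in section \ref{sec:trans} to prove (B) and (C). Examples, including the four-dimensional classification, are given in section \ref{sec:ex}, and we close with some remarks in section \ref{sec:dis}.

\section{Generators at the horizon} \label{sec:gen}

We begin by repeating the analysis of Ref.\ \cite{AG} for the metric \eqref{metric}.\footnote{The metric of Ref.\ \cite{AG} has $g_{vr}=L(x)^2$ and takes the form \eqref{metric} if $L^2r$ is used as the radial coordinate. This rescales $\partial_r$ and shifts $\partial_I$ by a multiple of $\partial_r$, so the boundary conditions are unaffected.} Indices $I,J,\ldots$ are moved with $\omega$, which also defines traces, norms and the measure on $S$. Writing $\delta g=\cL_\xi g$, the boundary conditions are
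\begin{equation} \label{bc}
 \delta g_{r\mu}=0, \quad \delta g_{IJ}=\cO(r), \quad \delta g_{vI}=\cO(r^2), \quad
 \delta g_{vv}=\begin{cases} \cO(r^3) & \kappa=0 \\ \cO(r^2) & \kappa>0 \end{cases}.
\end{equation}
With a prime for $\partial_r$ and a dot for $\partial_v$, we have
\begin{gather}
 \delta g_{rr}=2\xi^{v\prime}, \quad
 \delta g_{rI}=\partial_I\xi^v+b_I\xi^{v\prime}+\gamma_{IJ}\xi^{J\prime}, \quad
 \delta g_{rv}=\dot\xi^v+\xi^{r\prime}+\Phi\,\xi^{v\prime}+b_I\xi^{I\prime}, \notag\\[1mm]
 \delta g_{vv}=\xi^r\Phi'+\xi^I\partial_I\Phi+2\big(\Phi\,\dot\xi^v+\dot\xi^r+b_I\dot\xi^I\big), \notag\\[1mm]
 \delta g_{vI}=\xi^r b_I'+\xi^J\partial_Jb_I+b_J\partial_I\xi^J+\Phi\,\partial_I\xi^v+\partial_I\xi^r+b_I\dot\xi^v+\gamma_{IJ}\dot\xi^J, \notag\\[1mm]
 \delta g_{IJ}=\xi^r\gamma_{IJ}'+\xi^L\partial_L\gamma_{IJ}+2\gamma_{L(I}\partial_{J)}\xi^L+2b_{(I}\partial_{J)}\xi^v. \label{lie}
\end{gather}
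The conditions $\delta g_{r\mu}=0$ fix $\xi$ in terms of its value $T\partial_v+W\partial_r+Y^I\partial_I$ on $\cH$:
\begin{equation} \label{xi}
 \xi^v=T, \quad \xi^I=Y^I-r\nabla^IT+\cO(r^2), \quad
 \xi^r=W-r\,\dot T+\tfrac12 r^2\, h\cdot\nabla T+\cO(r^3).
\end{equation}
The terms of order $r^0$ in $\delta g_{vv}$ and $\delta g_{vI}$ and of order $r$ in $\delta g_{vv}$ give, in turn,
\begin{equation} \label{evol}
 \dot W=\kappa W, \qquad \dot Y_I=-\nabla_IW-Wh_I, \qquad \ddot T+\kappa\dot T=FW+h\cdot\dot Y.
\end{equation}
The terms of order $r^0$ in $\delta g_{IJ}$, of order $r$ in $\delta g_{vI}$ and of order $r^2$ in $\delta g_{vv}$ give the constraints
\begin{gather}
 W\go_{IJ}+\cL_Y\omega_{IJ}=0, \label{c1}\\[1mm]
 2Wh^{(1)}_I+\cL_Yh_I+\go_{IJ}\dot Y^J=2\nabla_I(\dot T+\kappa T), \label{c2}\\[1mm]
 3WF^{(1)}+Y\cdot\nabla F+2h^{(1)}\cdot\dot Y=h\cdot\nabla\dot T \qquad (\text{only if } \kappa=0). \label{c3}
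\end{gather}
Thus $W=\zeta(x)e^{\kappa v}$, and it is convenient to set
\begin{equation} \label{KA}
 K_I=\nabla_I\zeta+\zeta h_I, \qquad A=F\zeta-h\cdot K.
\end{equation}

We shall need the freedom to change the section. Conditions \eqref{bc} imply
\begin{equation} \label{bcinv}
 \delta g=\cO(r), \qquad \delta g(k,\cdot)=\cO(r^2), \qquad \delta g(k,k)=\cO(r^3)\ \text{ if } \kappa=0,
\end{equation}
which make no reference to a section. Conversely, suppose that \eqref{bcinv} holds. By integrating the first line of \eqref{lie} from $r=0$, we can cancel $\delta g_{r\mu}$ with a vector field whose $v$ and $I$ components are $\cO(r^2)$ and whose $r$ component is $\cO(r^3)$. This changes $\delta g_{IJ}$ and $\delta g_{vI}$ by $\cO(r^2)$ and $\delta g_{vv}$ by $\cO(r^3)$, so we recover \eqref{bc}. Hence the allowed values of $\xi$ on $\cH$, and in particular of $W=g(\xi,k)$, are the same for every section.

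On $\cH$, the covariant derivatives of $k$ along $\partial_v$ and $\partial_I$ are $\kappa k$ and $-\frac12h_Ik$, and the second fundamental form of the section is $-\frac12\go_{IJ}k$. Recomputing these for the section $v=\varphi(x)$ shows that $\omega$ is unchanged, while
\begin{equation} \label{shift}
 h\to h-2\kappa\, d\varphi, \qquad
 \go_{IJ}\to\go_{IJ}-2\nabla_I\nabla_J\varphi+2h_{(I}\nabla_{J)}\varphi-2\kappa\nabla_I\varphi\nabla_J\varphi.
\end{equation}

We use two standard facts about elliptic operators on $S$. First, a scalar operator with principal part $\nabla^2$ has index zero. Secondly, the solutions of
\begin{equation} \label{Gamma}
 \nabla^I(\nabla_I\Gamma+\Gamma h_I)=0
\end{equation}
are the multiples of one positive function $\Gamma$ (Lemma 2.2 of Ref.\ \cite{DL}; see also Refs.\ \cite{AMS, LR}).

\subsection*{$\kappa=0$: Extremal case}

Equations \eqref{evol} give
\begin{equation} \label{2:gen}
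 W=\zeta, \qquad Y=\alpha-vK, \qquad T=f+\beta v+\tfrac12Av^2,
\end{equation}
with functions $f,\beta$ and a vector field $\alpha$ on $S$. The parts of \eqref{c1}--\eqref{c3} that are linear in $v$ are
\begin{equation} \label{2:lin}
 \cL_K\omega=0, \qquad \cL_Kh=-2\,dA, \qquad K\cdot\nabla F=-h\cdot\nabla A,
\end{equation}
and the remaining parts are
\begin{gather}
 \zeta\go_{IJ}+\cL_\alpha\omega_{IJ}=0, \label{2:a}\\[1mm]
 2\zeta h^{(1)}_I+\cL_\alpha h_I-\go_{IJ}K^J=2\nabla_I\beta, \label{2:b}\\[1mm]
 3\zeta F^{(1)}+\alpha\cdot\nabla F-2h^{(1)}\cdot K=h\cdot\nabla\beta. \label{2:c}
\end{gather}
Since $K$ is Killing, it is divergence-free. Therefore $\zeta$ is a multiple of $\Gamma$, and $N\leq1$. If $\zeta\neq0$, the integrated trace of \eqref{2:a} gives
\begin{equation} \label{2:obs}
 \int_S\Gamma\,\tr\go=0,
\end{equation}
which is impossible if $\tr\go$ is non-negative and not identically zero.

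Now let $\zeta=0$, so that $\alpha$ is Killing. Write $h=h_0+d\chi$ with $\nabla\cdot h_0=0$. Then $\cL_\alpha h_0$ is divergence-free, and by \eqref{2:b} it is exact, so it vanishes. Hence $\beta=c+\frac12\alpha\cdot\nabla\chi$ with $c$ constant, and \eqref{2:c} says that $\alpha$ preserves $F-\frac14|h|^2$.

In summary, let $\mathfrak{k}$ consist of the Killing vectors of $\omega$ that preserve $h_0$ and $F-\frac14|h|^2$. In terms of $V=e^{-\chi/2}v$, the tangential generators are
\begin{equation} \label{tang}
 \xi|_{\cH}=\big(\tilde f(x)+c\,V\big)\partial_V+\alpha^I\partial_I, \qquad \tilde f\in C^\infty(S),\quad c\in\mathbb{R},\quad \alpha\in\mathfrak{k}.
\end{equation}

\subsection*{$\kappa>0$: Subextremal case}

Here equations \eqref{evol} give
\begin{equation} \label{1:gen}
 \xi|_{\cH}=\big(fe^{-\kappa v}+\beta\big)\partial_v+\alpha^I\partial_I
 +e^{\kappa v}\Big(\zeta\,\partial_r-\frac1\kappa K^I\partial_I+\frac{A}{2\kappa^2}\,\partial_v\Big).
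\end{equation}
We denote the generator proportional to $e^{\kappa v}$ by $\xi_\zeta$. It has to satisfy \eqref{c1} and \eqref{c2} by itself, so
\begin{gather}
 2\nabla_{(I}K_{J)}=\kappa\,\zeta\go_{IJ}, \label{1:a}\\[1mm]
 2\kappa\,\zeta h^{(1)}_I-\cL_Kh_I-\kappa\,\go_{IJ}K^J=2\nabla_IA. \label{1:b}
\end{gather}
Equation \eqref{1:a} expresses $\nabla_I\nabla_J\zeta$ linearly in terms of $\zeta$ and $\nabla\zeta$. A solution is thus determined by the values of these at one point, and $N\leq n+1$. It also follows that \emph{the zero set of a non-trivial solution is either empty or a smooth hypersurface on which $d\zeta\neq0$.}

The trace of \eqref{1:a} is an elliptic equation with adjoint operator $\nabla^2-h\cdot\nabla-\frac12\kappa\tr\go$. If $\tr\go$ is non-negative and not identically zero, the maximum principle shows that the adjoint has no kernel. Since the index vanishes, $\zeta=0$.

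For the rest of \eqref{1:gen}, the constraints are $\cL_\alpha\omega=0$ and $\cL_\alpha h=2\kappa\,d\beta$. By \eqref{shift} we may choose the section so that $h=h_0$ is divergence-free, and then $\cL_\alpha h=0=d\beta$. With $V=e^{\kappa v}/\kappa$ we arrive at \eqref{tang} again, where $\mathfrak{k}$ now consists of all Killing vectors of $\omega$ that preserve $h_0$. This proves (A).

\section{Field equations} \label{sec:field}

From now on, unless stated otherwise, we assume that $\cL_k\cF=0$ and
\begin{equation} \label{EM}
 \cR_{\mu\nu}=\lambda g_{\mu\nu}+2\cF_{\mu\rho}\cF_\nu{}^\rho-\frac1n g_{\mu\nu}\cF_{\rho\sigma}\cF^{\rho\sigma}, \qquad d\cF=0=d\star\cF,
\end{equation}
where $\lambda=2\Lambda/n$. We need the following components of the Ricci tensor of \eqref{metric} (see e.g.\ Refs.\ \cite{MI, KLrev, LL1}). For all $r$, with $\gamma=\det\gamma_{IJ}$,
\begin{equation} \label{Rrv}
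 2\sqrt\gamma\,\cR_{rv}=\partial_r\big[\sqrt\gamma\,(\Phi'-\gamma^{IJ}b_Ib_J')\big]+\partial_I\big[\sqrt\gamma\,\gamma^{IJ}b_J'\big],
\end{equation}
while at $r=0$
\begin{gather}
 \cR_{IJ}=R_{IJ}+\nabla_{(I}h_{J)}-\tfrac12h_Ih_J-\kappa\go_{IJ}, \label{RIJ}\\[1mm]
 \cR_{rI}=h^{(1)}_I+\tfrac12\nabla^J\go_{IJ}-\tfrac12\go_{IJ}h^J-\tfrac12\nabla_I\tr\go+\tfrac14h_I\tr\go. \label{RrI}
\end{gather}
Moreover, if the coefficients in \eqref{taylor} other than $\kappa$ and $\omega$ are allowed to depend on $v$, then at $r=0$
\begin{equation} \label{RvI}
 \cR_{vv}=0, \qquad \cR_{vI}=-\tfrac12\dot h_I.
\end{equation}

The equation $\cR_{vv}=0$ makes $\cF_{vI}$ vanish on $\cH$, so that $E$ and $B$ are independent of the section. The Bianchi identity gives $dB=0$ and $\cF_{vI}=-r\nabla_IE+\cO(r^2)$. Raising indices, we find
\begin{equation*}
 \cF^{rI}=r\big(2\kappa w^I-\nabla^IE+Eh^I-h_JB^{JI}\big)+\cO(r^2),
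\end{equation*}
and so the $I$ component of the Maxwell equation at $r=0$ is
\begin{equation} \label{Max}
 2\kappa w_I=\nabla_IE-Eh_I+h^JB_{JI}-\nabla^JB_{JI}.
\end{equation}
With $|B|^2=B_{IJ}B^{IJ}$, the right hand side of the Einstein equation at $r=0$ gives
\begin{gather}
 \cR_{rv}=U\equiv\lambda-2E^2-\tfrac1n\big(|B|^2-2E^2\big), \qquad \cR_{rI}=2\big(B_{IJ}w^J-Ew_I\big), \notag\\[1mm]
 \cR_{IJ}=U\omega_{IJ}+\tau_{IJ}, \qquad \tau_{IJ}\equiv2E^2\omega_{IJ}+2B_{IL}B_J{}^L. \label{source}
\end{gather}

The boundary conditions on the Maxwell field are that the pull-back of $\iota_\xi\cF$ to $\cH$ be exact and that the pull-back of $\cL_\xi\star\cF$ vanish. They too are independent of the section. The second one is the $\mu=r$ part of $\partial_\rho(\sqrt\gamma\,\xi^{[\rho}\cF^{\mu\nu]})=0$, evaluated on $\cH$. Explicitly,
\begin{gather}
 \Theta\equiv WE\,dv+\big(Ww_I+Y^JB_{JI}\big)dx^I \quad \text{is exact on } \cH, \label{m1}\\[1mm]
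 \nabla\cdot\Xi=0, \qquad \dot\Xi_I+\nabla^J(WB_{JI})=0, \qquad \text{where}\quad \Xi_I\equiv Ww_I-EY_I. \label{m2}
\end{gather}

\subsection*{Two linear systems}

Let $s=\frac12h$ and define
\begin{gather*}
 \cD_I=\nabla_I+s_I, \qquad \bar\cD_I=\nabla_I-s_I, \qquad \Omega_{IJ}=\nabla_Is_J-\nabla_Js_I, \\[1mm]
 P_{IJ}=\tfrac12(R_{IJ}-\cR_{IJ}), \qquad Q=\tr P+U.
\end{gather*}
For a function $u$ on $S$, set
\begin{gather}
 \Sigma_{IJ}(u)=\cD_{(I}\cD_{J)}u-P_{IJ}u, \notag\\[1mm]
 M_I(u)=u\big(\nabla_IE+\nabla^JB_{JI}\big)+2E\,\cD_Iu+2B_{JI}\cD^Ju. \label{SM}
\end{gather}
The operators $\bar\Sigma$ and $\bar M$ are obtained by the replacement $(s,B)\to(-s,-B)$, which leaves $P$, $Q$ and $\tau$ unchanged. Note that $\tr\bar\Sigma$ is the adjoint of $\tr\Sigma$. We define
\begin{equation}
 \cT=\{u:\ \Sigma(u)=0=M(u)\}, \qquad \bar\cT=\{u:\ \bar\Sigma(u)=0=\bar M(u)\}.
\end{equation}
The equation $\bar\Sigma(u)=0$ is the master equation of Refs.\ \cite{MPS1, MPS3}. The remark on zero sets below \eqref{1:b} applies to the elements of both spaces. In this notation, \eqref{RIJ}, \eqref{Max} and \eqref{Rrv} at $r=0$ become
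\begin{equation} \label{horeq}
 \kappa\,\go_{IJ}=-2\bar\Sigma_{IJ}(1), \qquad 2\kappa\,w_I=\bar M_I(1), \qquad F=Q+|s|^2.
\end{equation}
Finally, for two functions $\zeta$ and $\bar\zeta$, let $p=\cD\zeta$, $q=\bar\cD\bar\zeta$ and
\begin{gather}
 K(\zeta,\bar\zeta)=\bar\zeta p-\zeta q, \qquad A(\zeta,\bar\zeta)=p\cdot q+Q\,\zeta\bar\zeta-s\cdot K, \notag\\[1mm]
 m_I=\nabla_I(\zeta\bar\zeta E)+K^JB_{JI}, \qquad \tilde m_I=\nabla^J(\zeta\bar\zeta B_{JI})+EK_I. \label{bil}
\end{gather}
For $\bar\zeta=1$, the first line reduces to \eqref{KA}.

\subsection*{The mirror property}

We now prove the following statement, which we call the mirror property.

\medskip\noindent
\emph{If one of $\cT$ and $\bar\cT$ is non-zero, then $\cT=\ker\tr\Sigma$ and $\bar\cT=\ker\tr\bar\Sigma$, and these spaces have the same dimension. For any $\zeta\in\cT$ and $\bar\zeta\in\bar\cT$, the vector $K(\zeta,\bar\zeta)$ preserves $\omega$, $E$ and $B$, and}
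\begin{equation} \label{mirror}
 m=\tilde m=0, \qquad \cL_Ks=-dA.
\end{equation}

First, \eqref{source} gives $\omega^{IJ}\cR_{IJ}=n\lambda+|B|^2+2E^2$, and $dB=0$ gives $4B^{JL}\nabla_JB_{IL}=\nabla_I|B|^2$. The contracted Bianchi identity of $\omega$ therefore reads
\begin{equation} \label{bianchi}
 2\nabla^JP_{IJ}=\nabla_I(\tr P-U)-Z_I, \qquad Z_I\equiv2E\nabla_IE+2B_{IL}\nabla_JB^{JL}.
\end{equation}
Next, for any function $u$,
\begin{gather*}
 \cD_I\cD_Ju=\Sigma_{IJ}(u)+\big(P_{IJ}+\tfrac12\Omega_{IJ}\big)u, \\[1mm]
 \cD^J\cD_I\cD_Ju=\cD_I\cD^J\cD_Ju+(R_{IJ}-\Omega_{IJ})\cD^Ju.
\end{gather*}
We substitute the first equation into the second and use \eqref{bianchi} and $R_{IJ}=2P_{IJ}+U\omega_{IJ}+\tau_{IJ}$. The result is
\begin{align}
 \cD^J\Sigma_{IJ}(u)-\cD_I\tr\Sigma(u)={}&\tfrac12u\big(\nabla_IQ+Z_I-\nabla^J\Omega_{IJ}\big) \notag\\
 &+\big(Q\,\omega_{IJ}+P_{IJ}+\tau_{IJ}-\tfrac32\Omega_{IJ}\big)\cD^Ju. \label{div}
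\end{align}
The barred operators obey the same identity with $\Omega\to-\Omega$.

Suppose that $0\neq\zeta\in\cT$. Let $\bar\zeta$ be any solution of the single equation $\tr\bar\Sigma(\bar\zeta)=0$, and abbreviate $\bar\Sigma=\bar\Sigma(\bar\zeta)$. Differentiating $K$ and $p\cdot q$, and using $\nabla(\zeta\bar\zeta)=\bar\zeta p+\zeta q$, gives
\begin{gather}
 \nabla_{(I}K_{J)}=-\zeta\,\bar\Sigma_{IJ}, \qquad \nabla\cdot K=0, \label{dK}\\[1mm]
 \nabla_I(p\cdot q)=\bar\Sigma_{IJ}p^J+P_{IJ}\nabla^J(\zeta\bar\zeta)-\tfrac12\Omega_{IJ}K^J. \label{dpq}
\end{gather}
From the definitions \eqref{SM} and \eqref{bil}, we also have
\begin{equation} \label{mm}
 m+\tilde m=\bar\zeta\,M(\zeta)=0, \qquad m-\tilde m=\zeta\,\bar M(\bar\zeta).
\end{equation}
Now we add $\bar\zeta$ times \eqref{div} for $u=\zeta$ to $\zeta$ times its barred version for $u=\bar\zeta$:
\begin{equation*}
 \nabla^J(\zeta\bar\Sigma_{IJ})=\bar\Sigma_{IJ}p^J+\nabla_I(Q\,\zeta\bar\zeta)+\zeta\bar\zeta Z_I+(P_{IJ}+\tau_{IJ})\nabla^J(\zeta\bar\zeta)-\tfrac32\Omega_{IJ}K^J.
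\end{equation*}
The terms with $Z$ and $\tau$ combine to $2E\nabla_I(\zeta\bar\zeta E)+2B_{IL}\nabla_J(\zeta\bar\zeta B^{JL})$, which equals $2Em_I+2B_{IJ}\tilde m^J$. Together with \eqref{dpq}, this yields
\begin{equation} \label{identity}
 \nabla^J(\zeta\bar\Sigma_{IJ})=\nabla_I(A+s\cdot K)-\Omega_{IJ}K^J+2Em_I+2B_{IJ}\tilde m^J.
\end{equation}

We contract \eqref{identity} with $K^I$ and integrate over $S$. By \eqref{dK}, the left hand side gives $\int\zeta^2|\bar\Sigma|^2$, and the first two terms on the right give zero. For the last two terms,
\begin{equation*}
 K^I\big(Em_I+B_{IJ}\tilde m^J\big)=m\cdot\tilde m-\nabla^I(\zeta\bar\zeta E)\,\nabla^J(\zeta\bar\zeta B_{JI}),
\end{equation*}
and the final product integrates to zero because its second factor is divergence-free. Since $\tilde m=-m$, we conclude that
\begin{equation}
 \int_S\Big(\zeta^2|\bar\Sigma|^2+2|m|^2\Big)=0.
\end{equation}
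The function $\zeta$ is non-zero on a dense set, so $\bar\Sigma=0$ and, by \eqref{mm}, $\bar M(\bar\zeta)=0$. Hence $\ker\tr\bar\Sigma=\bar\cT$. By the vanishing of the index, this kernel has the same dimension as $\ker\tr\Sigma$, which contains $\zeta$. So $\bar\cT\neq0$, and the same argument with barred and unbarred objects exchanged gives $\ker\tr\Sigma=\cT$.

Equation \eqref{dK} now says that $K$ is Killing. The curl of $m=0$ gives $\cL_KB=0$ and the divergence of $\tilde m=0$ gives $\cL_KE=0$. Finally, $\cL_Ks_I=\nabla_I(s\cdot K)-\Omega_{IJ}K^J$, so \eqref{identity} reduces to $\cL_Ks=-dA$. This completes the proof.

\section{Transverse generators} \label{sec:trans}

\subsection*{$\kappa=0$: Extremal case}

Suppose that there is a transverse generator, normalised so that $\zeta=\Gamma$. According to \eqref{shift}, a change of section shifts $\tr\go$ by $-2(\nabla^2\varphi-h\cdot\nabla\varphi)$. The cokernel of this operator is spanned by $\Gamma$. Therefore, by \eqref{2:obs}, we can choose the section so that
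\begin{equation}
 \tr\go=0.
\end{equation}
Then \eqref{2:a} gives $\nabla\cdot\alpha=0$. Using \eqref{RrI} to eliminate $h^{(1)}$ from \eqref{2:b}, we obtain
\begin{equation} \label{2:key}
 2\Gamma\,\cR_{rI}-\nabla^J\big(\Gamma\go_{IJ}\big)+\cL_\alpha h_I=2\nabla_I\beta.
\end{equation}
We contract this with $\alpha^I$ and integrate. The terms $\alpha\cdot\nabla\beta$ and $\alpha^I\cL_\alpha h_I=\alpha\cdot\nabla(\alpha\cdot h)$ are divergences. Integrating the second term by parts and using \eqref{2:a} and \eqref{source} leaves
\begin{equation} \label{2:int1}
 \frac12\int_S\Gamma^2|\go|^2=4\int_S\Gamma\,w^I\big(\alpha^JB_{JI}-E\alpha_I\big).
\end{equation}
On the section $v=0$, conditions \eqref{m1} and \eqref{m2} say that $\Gamma w_I+\alpha^JB_{JI}$ is exact and that $\Gamma w_I-E\alpha_I$ is divergence-free. These one-forms are thus orthogonal in $L^2$:
\begin{equation} \label{2:int2}
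 \int_S\Gamma^2|w|^2+\int_S\Gamma\,w^I\big(\alpha^JB_{JI}-E\alpha_I\big)=0.
\end{equation}
Combining \eqref{2:int1} and \eqref{2:int2},
\begin{equation}
 \int_S\Gamma^2\Big(|\go|^2+8|w|^2\Big)=0,
\end{equation}
so the section has $\go=0$ and $w=0$.

Conversely, suppose that there is such a section. Then \eqref{RrI} and \eqref{source} give $h^{(1)}=0$. At $r=0$, the Bianchi identity gives $\cF_{IJ}'=(dw)_{IJ}=0$, and the Gauss law $\partial_\mu(\sqrt\gamma\,\cF^{\mu v})=0$ gives $\cF_{rv}'=0$. Since $\cF_{rI}$, $\cF_{vI}$ and $b_I$ are all $\cO(r)$, the right hand side of the $rv$ Einstein equation has no term of order $r$. By \eqref{Rrv}, this term is $3F^{(1)}r$ on the left hand side, so $F^{(1)}=0$. Thus \eqref{2:a}--\eqref{2:c} hold with $\alpha=0$ and $\beta=0$.

By \eqref{horeq} we have $1\in\bar\cT$. Then $\tr P=|s|^2-\nabla\cdot s$, and $\tr\Sigma(\Gamma)=0$ is precisely \eqref{Gamma}. The mirror property therefore applies to the pair $(\zeta,\bar\zeta)=(\Gamma,1)$. It gives the first two equations of \eqref{2:lin} directly. The third follows from $F=Q+|s|^2$, because $K$ preserves $Q$. Lastly, $m=\tilde m=0$ and $\cL_KE=0$ show that $\Theta=d(v\,\Gamma E)$ and that $\Xi=vEK$ satisfies \eqref{m2}.

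In summary, an extremal horizon has a transverse generator exactly in case (i). In the coordinates based on the totally geodesic section, it is
\begin{equation} \label{2:final}
 \xi|_{\cH}=\Gamma\,\partial_r-v\,K^I\partial_I+\tfrac12Av^2\,\partial_v.
\end{equation}

\subsection*{$\kappa>0$: Subextremal case}

We first show that $\xi_\zeta$ obeys all the boundary conditions if and only if $\zeta\in\cT$. By \eqref{RIJ}, the constraint \eqref{1:a} is $\Sigma(\zeta)=0$. Eliminating $w$ by means of \eqref{Max} gives
\begin{equation*}
 \Theta=\frac1\kappa\,d\big(e^{\kappa v}\zeta E\big)-\frac{e^{\kappa v}}{2\kappa}M_I(\zeta)\,dx^I, \qquad
 \dot\Xi_I+\nabla^J(WB_{JI})=\tfrac12e^{\kappa v}M_I(\zeta).
\end{equation*}
As $\dot\Xi=\kappa\,\Xi$, conditions \eqref{m1} and \eqref{m2} are equivalent to $M(\zeta)=0$.

The remaining constraint \eqref{1:b} is then automatic. Indeed, let $\zeta\in\cT$ and extend $\xi_\zeta$ off the horizon by solving $\delta g_{r\mu}=0$. The fields $g+\epsilon\,\delta g$ and $\cF+\epsilon\,\delta\cF$ solve \eqref{EM} to first order in $\epsilon$. The new metric has the form \eqref{metric} with the same $\kappa$ and $\omega$, while $h$ is shifted by $\epsilon\,e^{\kappa v}z$, where $\kappa z$ is the difference of the two sides of \eqref{1:b}. On $\cH$ we have $\delta\cF_{vI}=(d\Theta)_{vI}=0$, so the source of the $vI$ Einstein equation still vanishes there. Equation \eqref{RvI} then gives $z=0$.

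Thus $N=\dim\cT$. Suppose that $N>0$ and choose the section with $\nabla\cdot s=0$. For $\zeta\in\cT$ and $\bar\zeta\in\bar\cT$, the one-form $\cL_Ks=-dA$ is both divergence-free and exact, so
\begin{equation} \label{1:const}
 \cL_Ks=0, \qquad A(\zeta,\bar\zeta)=\text{const}.
\end{equation}
The Killing vector $K$ now preserves all the coefficients of $\Sigma$ and $M$, and hence maps $\cT$ to itself. In addition, $\int\zeta\,K\cdot\nabla\zeta=0$. For fixed $\zeta\neq0$, the linear map
\begin{equation}
 \bar\zeta\ \longmapsto\ K(\zeta,\bar\zeta)\cdot\nabla\zeta
\end{equation}
therefore takes the $N$-dimensional space $\bar\cT$ into the $(N-1)$-dimensional orthogonal complement of $\zeta$ in $\cT$. We fix a non-zero $\bar\zeta$ in its kernel.

\emph{Assume that $\zeta$ has a zero.} On the hypersurface $\{\zeta=0\}$ we have $K=\bar\zeta\,\nabla\zeta$, so $\bar\zeta|\nabla\zeta|^2=0$ there. Since $d\zeta\neq0$, both $\bar\zeta$ and $K$ vanish on this hypersurface. A Killing vector that vanishes on a hypersurface also has vanishing derivative there, by antisymmetry, so $K=0$ everywhere. Moreover, $\bar\zeta=\psi\zeta$ with $\psi$ smooth, and
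\begin{equation}
 0=K=\zeta^2\,(2\psi s-d\psi).
\end{equation}
Thus $d\psi=2\psi s$ on all of $S$. This is a linear equation along any curve, and $\psi$ is not identically zero, so $\psi$ has no zeros. It follows that $s=\frac12d\log|\psi|$ is exact. Being divergence-free, it vanishes, and $\psi$ is constant. The equation $m=0$ now says that $\zeta^2E$ is constant, and since $\zeta$ has a zero we find
\begin{equation}
 h=0, \qquad E=0, \qquad \bar\cT=\cT.
\end{equation}
The equations defining $\cT$ reduce to \eqref{caseii}. The constant $A(\zeta,\zeta)=|\nabla\zeta|^2+Q\zeta^2$ is positive, as we see by evaluating it at a zero of $\zeta$. Integrating it over $S$ and using $\nabla^2\zeta=\zeta\tr P$ gives
\begin{equation}
 0<\int_SU\zeta^2=\int_S\Big(\lambda-\frac1n|B|^2\Big)\zeta^2.
\end{equation}
Hence $\Lambda>0$, and we are in case (ii). Conversely, the conditions of case (ii) state that $\zeta\in\cT$.

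To obtain the warped product, note that every non-zero element of $\cT$ now has zeros. For if $\zeta'\in\cT$ had none, $\zeta/\zeta'$ would be constant by the maximum principle. So $A$ is a positive definite inner product on $\cT$, and an orthonormal basis satisfies
\begin{equation} \label{1:basis}
 \nabla\zeta_i\cdot\nabla\zeta_j=\delta_{ij}-Q\,\zeta_i\zeta_j.
\end{equation}
Let $\sigma^2=\sum_i\zeta_i^2$ and, on the open dense set where $\sigma>0$, let $y_i=\zeta_i/\sigma$. Equation \eqref{1:basis} implies
\begin{equation}
 \nabla\sigma\cdot\nabla y_i=0, \qquad \nabla y_i\cdot\nabla y_j=\sigma^{-2}(\delta_{ij}-y_iy_j),
\end{equation}
so $y$ is a submersion to $S^{N-1}$. The orthogonal complement of its fibres is spanned by the Killing vectors $K_{ij}=\zeta_i\nabla\zeta_j-\zeta_j\nabla\zeta_i$. By \eqref{1:basis}, these preserve $\sigma$, rotate the $y_i$ and close into $\mathfrak{so}(N)$. Completing $y$ to a local chart with coordinates that are constant on their orbits, we find
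\begin{equation} \label{1:warp}
 \omega=\omega_0+\sigma^2d\Omega^2_{N-1},
\end{equation}
with $\omega_0$ and $\sigma$ independent of $y$.

\emph{Assume instead that no non-zero element of $\cT$ has a zero.} Then $N=1$, because some combination of two independent functions vanishes at any given point. The function $\bar\zeta$ that spans $\bar\cT$ has no zeros either. Otherwise the argument above, with the two spaces exchanged, would give $\cT=\bar\cT$. Take $\bar\zeta>0$ and pass to the section $e^{\kappa v}=\bar\zeta$. By \eqref{shift}, this replaces $\bar\cD$ by $\bar\zeta^{-1}\circ\bar\cD\circ\bar\zeta$, so on the new section \eqref{horeq} gives
\begin{equation} \label{1:newsec}
 \kappa\,\go=-2\,\bar\zeta^{-1}\bar\Sigma(\bar\zeta)=0, \qquad 2\kappa\,w=\bar\zeta^{-1}\bar M(\bar\zeta)=0.
\end{equation}
This is case (i). Conversely, on a section with $\go=0$ and $w=0$ we have $1\in\bar\cT$. As in the extremal case, the mirror property then shows that $\cT$ is spanned by $\Gamma>0$. This completes the proof of (B).

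\subsection*{Subextremal vacuum metrics to all orders}

Let $\cF=0$ and $\kappa>0$. We use the following uniqueness theorem: the Taylor series in $r$ of a solution \eqref{metric} of $\cR_{\mu\nu}=\lambda g_{\mu\nu}$ with $\kappa\neq0$ is determined, locally on $S$, by $\kappa$, $\lambda$, $\omega$ and $h$. This goes back to Moncrief \cite{Moncrief}, and is proved in all dimensions in Ref.\ \cite{KP} for $\lambda=0$ and in Ref.\ \cite{MSP} for any $\lambda$.

In case (i), take the totally geodesic section and consider the metric
\begin{align}
 ds^2&=(Fr^2-2\kappa r)\,dv^2+2\,dv\,dr+2r\,h_I\,dv\,dx^I+\omega_{IJ}dx^Idx^J \notag\\[1mm]
 &=F\rho^2dV^2+2\,dV d\rho+2\rho\,h_I\,dV dx^I+\omega_{IJ}dx^Idx^J, \label{NHG}
\end{align}
where $V=e^{\kappa v}/\kappa$ and $\rho=re^{-\kappa v}$. The second line is a near-horizon geometry. Its Einstein equations are $\bar\Sigma(1)=0$ and $F=Q+|s|^2$ \cite{KLrev}, which hold by \eqref{horeq}. By uniqueness, our metric agrees with \eqref{NHG} to all orders. For a near-horizon geometry with compact section, $A$ is constant and
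\begin{equation} \label{third}
 \Gamma\,\partial_\rho-VK^I\partial_I+\tfrac12AV^2\partial_V-AV\rho\,\partial_\rho
\end{equation}
is a Killing vector \cite{DL, CDKL, Colling}. On $\cH$ it equals $\xi_\Gamma$. As the equations $\delta g_{r\mu}=0$ determine a Taylor series from its value on $\cH$, the two agree to all orders.

In case (ii), take any $\zeta\in\cT$ with $A(\zeta,\zeta)=1$. Where $\zeta\neq0$, equation \eqref{1:newsec} shows that the local section $e^{\kappa v}=|\zeta|$ is totally geodesic. It has $h=-2\,d\log|\zeta|$ and $F=\zeta^{-2}$. With $\rho=\zeta^2\tilde\rho$, the metric \eqref{NHG} becomes
\begin{equation} \label{dSwarp}
 \omega+\zeta^2\big(\tilde\rho^2dV^2+2\,dVd\tilde\rho\big)=\omega_0+\sigma^2\big[d\Omega^2_{N-1}+y_1^2\,ds^2(dS_2)\big],
\end{equation}
where we have chosen $\zeta_1=\zeta$. The expression in square brackets is the metric of unit $dS_{N+1}$. The vector \eqref{third}, with $\Gamma=\zeta^2$, $K=0$ and $A=1$, is a Killing vector of the $dS_2$ factor, and on $\cH$ it equals $\pm\xi_\zeta$. Hence $\xi_\zeta$ is Killing to all orders where $\zeta\neq0$, and by continuity everywhere. This proves (C).

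\section{Examples} \label{sec:ex}

\subsection*{Spherical symmetry}

No field equations are needed here. Let $\omega$ be round with radius $r_0$, and let $h=h^{(1)}=0$ and $\go=\eta\,\omega$, with $\eta$, $F$ and $F^{(1)}$ constant. For $\kappa=0$ we have $\Gamma=1$ and $K=0$. Equations \eqref{2:lin}--\eqref{2:obs} show that $N=1$ exactly when $\eta=F^{(1)}=0$, as in the Bertotti-Robinson solution. For $\kappa>0$, equations \eqref{1:a} and \eqref{1:b} become
\begin{equation}
 2\nabla_I\nabla_J\zeta=\kappa\eta\,\zeta\,\omega_{IJ}, \qquad (\kappa\eta+2F)\,d\zeta=0.
\end{equation}
The trace-free part of the first equation allows only the harmonics $\ell=0,1$. Thus $N=1$ if $\eta=0$, as in the Nariai solution, and $N=n+1$ if $F=-\frac12\kappa\eta=r_0^{-2}$, as in de Sitter space. In all other cases $N=0$. These are all the exceptions to the generic result of Ref.\ \cite{AG}.

\subsection*{Kerr-Newman}

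Use ingoing Kerr coordinates with radial coordinate $\hat r$, mass $M$ and rotation parameter $a$, and take a section of constant advanced time. The determinant of the angular metric is
\begin{equation*}
 \sin^2\theta\,\big[(\hat r^2+a^2)^2-\Delta\,a^2\sin^2\theta\big],
\end{equation*}
where $\Delta=0$ and $d\Delta/d\hat r=2(r_+-M)$ at the horizon $\hat r=r_+$. There, $g(\partial_{\hat r},k)=(r_+^2+a^2\cos^2\theta)/(r_+^2+a^2)$. The parts of $\partial_{\hat r}$ along $k$ and $\partial_\phi$ do not change the area element. Hence
\begin{equation}
 \tr\go=\frac{4r_+(r_+^2+a^2)-2(r_+-M)\,a^2\sin^2\theta}{(r_+^2+a^2)(r_+^2+a^2\cos^2\theta)}>0.
\end{equation}
By (A), $N=0$ for all $r_+\geq M>0$. The full algebra is \eqref{tang}, with $\mathfrak{k}=\mathfrak{u}(1)$ if $a\neq0$ and $\mathfrak{k}=\mathfrak{so}(3)$ if $a=0$. This horizon was studied by direct computation, with different boundary conditions, in Ref.\ \cite{Koga2}.

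\subsection*{Four dimensions}

Let $n=2$ and consider case (ii). The second equation in \eqref{caseii} says that $\zeta^2B$ is parallel. It vanishes at the zeros of $\zeta$, so $B=0$. Then $Q$ is the Gauss curvature and $P_{IJ}=\frac12(Q-\lambda)\omega_{IJ}$. Equation \eqref{div} becomes
\begin{equation}
 d\big[(3Q-\lambda)\,\zeta^3\big]=0,
\end{equation}
and so $Q=\lambda/3$. On the covering sphere $\zeta$ is an $\ell=1$ harmonic, which excludes $\mathbb{RP}^2$. These are the horizon data of de Sitter space, and $N=3$.

In case (i), the data $(\omega,h,E,B)$ on the totally geodesic section solve $\bar\Sigma(1)=\bar M(1)=0$, which are the equations of an extremal horizon. On $S^2$, their solutions are the horizon data of the extremal Kerr-Newman family with cosmological constant \cite{DL, CKL, KL}. In summary, a four-dimensional Einstein-Maxwell horizon of spherical topology has $N=3$ if it has de Sitter data. It has $N=1$ if it has a totally geodesic section with $w=0$, which then carries extremal Kerr-Newman data. Otherwise it has $N=0$.

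\subsection*{Higher dimensions}

For $n\geq3$, case (ii) is larger. The Einstein products $dS_{N+1}\times S^{n+1-N}$ with $2\leq N\leq n-1$ belong to it. Here \eqref{caseii} forces $\zeta$ to be constant on the second factor and an $\ell=1$ harmonic on $S^{N-1}$, so there are exactly $N$ transverse generators. There are also inhomogeneous examples. B\"ohm's Einstein metrics $dt^2+a_1(t)^2d\Omega_2^2+a_2(t)^2d\Omega_2^2$ on $S^5$ \cite{Bohm} give solutions of \eqref{caseii} on $S^3$, with $\omega=dt^2+a_2^2\,d\Omega_2^2$ doubled across $a_1=0$ and $\zeta=\pm a_1$. In vacuum, \eqref{caseii} is the warped product Einstein equation studied in Ref.\ \cite{HPW2}.

\section{Discussions} \label{sec:dis}

We have found necessary and sufficient conditions for the boundary conditions of Ref.\ \cite{AG} to admit a generator that moves a compact Killing horizon in Einstein-Maxwell theory. The criterion in case (i) is the same for extremal and subextremal horizons, although the generators depend on $v$ quite differently. We have not solved the extremal horizon equations or \eqref{caseii} explicitly for $n\geq3$, and we have proved (C) only in vacuum.

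The argument also has consequences for exact symmetries. In vacuum, $\cT$ and $\bar\cT$ label the degenerate Killing vectors of the two branches of a bifurcate horizon \cite{MPS3}. If the bifurcation surface is compact, the two branches therefore have the same number of them. If, in addition, the horizon rotates or $\Lambda\leq0$, each branch has at most one, and it has no fixed points on that branch.

Finally, Ref.\ \cite{AG} asked how the symmetries of an extremal horizon are related to Aretakis charges \cite{Aretakis}. For a massless scalar field $\phi$, the charge on a general extremal horizon is \cite{LR}
\begin{equation}
 H[\phi]=\int_S\Gamma\,\Big(2\,\partial_r\phi+\tfrac12\,\phi\,\tr\go\Big).
\end{equation}
Its weight $\Gamma$ is the only possible transverse component of a generator, and the necessary condition \eqref{2:obs} is $H[1]=0$. On the extremal Kerr-Newman horizon the charge is conserved although $H[1]>0$, so it cannot be attributed there to a transverse symmetry with these boundary conditions. It would be interesting to know whether weaker ones, which admit \eqref{2:final} on every extremal horizon, can account for it.

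\end{document}
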